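# Preparation of a Laughlin State of Any Even Number of Rapidly Rotating Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a spin singlet of any even number $N$ of spin-1/2 fermions with $s$-wave interactions can be driven into the $\nu=1/2$ Laughlin state. The Pauli principle is satisfied by a closed shell of $N/2$ axial modes of an elongated trap, which is the smallest possible number. Radio-frequency dressing makes every pair of atoms collide, and $N$ $\pi$ pulses then assemble the state atom by atom. The pulses do not depend on the scattering length. Within a lowest-Landau-level model, we prove that the infidelity, averaged over any window of repulsive interaction strengths, falls below $\varepsilon$ in a time polynomial in $N$ and linear in $1/\varepsilon$.

---

Atoms in a rotating harmonic trap occupy Landau levels, and repulsion within the lowest Landau level (LLL) can produce fractional quantum Hall states [1,2]. Engineered versions of these states are still very small. Laughlin states have been made from two photons [3], from two bosonic atoms [4], and from two fermionic atoms in a spin singlet, by Lunt *et al.* [5]. A Pfaffian state of three bosons has since been reported [6].

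Several routes to larger systems exist for bosons. They include adiabatic stirring [7,8], growth one particle at a time [9,10], and pumping from a condensate, which has been simulated for up to eight atoms [11]. Spin-1/2 fermions face an additional obstacle. The $\nu=1/2$ wavefunction is symmetric, and two spin states can supply the required antisymmetry for at most two atoms. Studies of larger contact-interacting Fermi systems in the LLL accordingly find quantum Hall ferromagnets and skyrmions [12,13].

In this Letter, we extend the state of Ref. [5] from two fermions to every even $N$ and give a preparation protocol with a proven error bound. To our knowledge, no such protocol was known for spin-1/2 fermions with $N>2$. The result is theoretical, and we report no experiment or simulation.

The Laughlin wavefunction of $n$ particles is

$$
\psi_n=Z_n^{-1/2}\prod_{i<j}(z_i-z_j)^2\,e^{-\sum_i|z_i|^2/2},\tag{1}
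$$

where $z_i$ is the complex in-plane coordinate in units of the radial oscillator length, and $Z_n$ is the normalization. Our target is

$$
\Psi_N=\psi_N(z_1,\dots,z_N)\otimes\Sigma_N .\tag{2}
$$

Here $\Sigma_N$ is the Slater determinant that fills the lowest $N/2$ *axial* modes with both spin states. The state $\Psi_N$ is antisymmetric and has total spin zero. For $N=2$ it is the state realized in Ref. [5].

## Preparation of the Laughlin state

We consider a cigar-shaped harmonic tweezer with radial frequency $\omega$ and axial frequency $\omega_z$. We assume that $N\omega_z$ and the interaction energies are small compared with $\omega$, and restrict the in-plane motion to the LLL orbitals $|m\rangle$, $m\ge0$. These are degenerate in the frame rotating at $\omega$. All axial modes are retained. We set $\hbar=\omega_z=1$ and measure the axial coordinate $s$ in units of its oscillator length $l_z$.

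The atoms start in a storage trap with the same axial confinement. As for the reservoir of Ref. [11], we describe its in-plane motion by a single orbital $|p\rangle$, wide enough that collisions there can be neglected. The Supplemental Material bounds the effect of residual storage collisions. The initial state is the ordinary Fermi sea $|p\rangle^{\otimes N}\otimes\Sigma_N$.

We apply a radio-frequency field and make the axial frequency slightly spin dependent. In the rotating-wave form commonly used for such traps [14,15], the spin and axial motion of one atom obey

$$
h=\hat k+\frac18\Big(\sigma^x+\frac{\hat k}{N}\,\sigma^z\Big),\tag{3}
$$

where $\hat k$ counts axial quanta. We call the eigenstates of $h$ *flavors*. The many-body Hamiltonian is

$$
H_g=H_0+gV,\qquad H_0=\sum_i h_i,\qquad V=\sum_{i<j}P_{ij}\,\delta(s_i-s_j).\tag{4}
$$

The operator $P_{ij}$ projects two tweezer atoms onto zero relative angular momentum, and vanishes if either atom is in storage. For scattering length $a_s$, the coupling is $g=2(a_s/l_z)(\omega/\omega_z)$.

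The dressing conserves $\hat k$, so $\Sigma_N$ remains an eigenstate of $H_0$. However, the spin quantization axis now differs from one axial mode to the next. No two flavors have parallel spins, and every pair can collide in the $s$-wave channel. The same mechanism causes collisional shifts in fermionic clocks [16].

For $n=0,\dots,N-1$, pulse $n$ couples the storage orbital resonantly to the orbital $|2n\rangle$,

$$
D_n=\Omega\sum_{i=1}^N\big(|2n\rangle\langle p|+|p\rangle\langle 2n|\big)_i .\tag{5}
$$

This models a spin-independent Laguerre-Gaussian perturbation of winding $2n$ in the rotating-wave approximation. Adding one particle with angular momentum $2n$ at each step follows the photonic proposal of Dutta and Mueller [10].

Since $D_n$ does not act on flavor, it treats the in-plane motion as that of bosons. It connects $\psi_n$ to $\psi_{n+1}$ with matrix element $\Omega\sqrt{(N-n)q_n}$, where

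$$
q_n=(n+1)\,(2n)!\,\frac{Z_n}{Z_{n+1}}\ \ge\ \frac{1}{60\,(n+1)^{3/2}} .\tag{6}
$$

The first values are $q_0=1$, $q_1=1/2$ and $q_2=4/11$. Later ones can be calibrated from Rabi oscillations. Each pulse is a $\pi$ pulse of duration

$$
t_n=\frac{\pi}{2\Omega\sqrt{(N-n)q_n}} .\tag{7}
$$

Neither its duration nor its resonance frequency depends on $g$.

We use one recent result on the *bosonic* problem. On symmetric planar LLL wavefunctions of any particle number,

$$
\operatorname{spec}\sum_{i<j}P_{ij}\subset\{0\}\cup[\gamma,\infty),\qquad\gamma=3/250 .\tag{8}
$$

This is due to Seidel and Tang [17]. For fixed $N$ we need only finitely many finite-dimensional sectors, where some positive $\gamma$ exists automatically. Their result supplies a value independent of $N$.

**Theorem.** *Let $N$ be even, $0<\varepsilon<1$ and $0\le g_-<g_+$, and put $M=31N^{9/2}$. There is a drive strength $\Omega$, depending only on $N$, $\varepsilon$ and $g_\pm$, such that the state $\Psi(g)$ produced by the $N$ pulses under the dynamics of Eqs. (4) and (5) satisfies*

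$$
\frac{1}{g_+-g_-}\int_{g_-}^{g_+}\Big(1-|\langle\Psi_N|\Psi(g)\rangle|^2\Big)\,dg\le\varepsilon .\tag{9}
$$

*The total duration obeys*

$$
T\le C\,\frac{N^{29/4}\,(1+g_+M)^2}{\gamma\,\varepsilon\,(g_+-g_-)},\tag{10}
$$

*where $C$ is a numerical constant.*

For the window $[0,1/M]$ this gives $T=O(N^{47/4}/\varepsilon)$. For a fixed window it gives $T=O(N^{65/4}/\varepsilon)$. By Markov's inequality, the infidelity is at most $\sqrt\varepsilon$ for all but a fraction $\sqrt\varepsilon$ of the couplings in the window. For fixed $N$ and almost every individual $g>0$, it also decays as $O(T^{-2})$.

## Blockade of the unwanted transitions

Each pulse also drives the Laughlin states toward states in which atoms collide. For bosons, Eq. (8) detunes these transitions, and the standard bounds for quantum Zeno dynamics apply [18]. That argument fails for the fermions. Collisions change axial modes and break the in-plane exchange symmetry, on which Eq. (8) relies. Moreover, the target is an excited state of $H_g$, and other levels can cross it as $g$ is varied.

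Three observations replace the missing gap. First, when each of the $N$ flavors is occupied once, the flavors label the atoms, as trap modes do in the spin models of Refs. [15,16]. The interaction within this subspace is

$$
W=\sum_{a<b}U_{ab}P_{ab},\qquad U_{ab}>0 .\tag{11}
$$

The couplings $U_{ab}$ are far from equal, but the kernel of $W$ does not depend on them. For a symmetric leakage vector $\chi$ orthogonal to that kernel, we show that

$$
\langle\chi,W^{-1}\chi\rangle\le\frac{\|\chi\|^2}{\gamma\,\bar U},\tag{12}
$$

where $\bar U$ is the harmonic mean of the $U_{ab}$. No gap is needed in any other symmetry sector.

Second, the dressed levels are not equidistant. A single collision that changes the set of occupied flavors is detuned by at least $1/(24N^2)$.

Third, accidental many-body resonances are rare. The response to a pulse is a positive harmonic function of complex $g$. Its average over real couplings is therefore controlled by its value at one complex coupling, which describes lossy collisions and can be estimated directly. This step adapts the spectral averaging method of localization theory [19]. It requires no expansion in $g/\omega_z$.

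## Properties of the Laughlin state

The state $\Psi_N$ vanishes whenever two atoms have the same in-plane position. It is also an eigenstate of the non-interacting harmonic trap. It is therefore an exact eigenstate of the full three-dimensional zero-range problem at every scattering length, without any LLL projection. Such interaction-independent states are familiar from the trapped few-body problem [20]. The dressing can be switched off after the last pulse without affecting the state.

Tracing out spin and axial motion leaves the pure state $\psi_N$. Radial expansion magnifies an LLL wavefunction [21], so the single-atom imaging of Ref. [5] would sample $|\psi_N|^2$ directly.

The number of axial modes is optimal. If a fermionic state has a component that is symmetric in the in-plane coordinates, that component is antisymmetric in flavor. It then requires at least $N$ flavors. With fewer than $N/2$ axial modes, the in-plane fidelity with $\psi_N$ is thus exactly zero. In particular, $N=2$ is the largest system possible in the single axial mode used in Ref. [5].

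## Conclusion and Outlook

Contact-interacting spin-1/2 fermions can realize the $\nu=1/2$ Laughlin wavefunction for every even particle number, with a preparation time that grows polynomially. Equation (10) is a worst-case bound with large exponents and constants, and is not a practical time estimate. The model also assumes a harmonic, isotropic in-plane trap and a single storage orbital. Natural next steps are to optimize the dressing and pulses for four or six atoms, and to include the anharmonicity of a real tweezer.

## Supplemental Material

**Conventions.** The in-plane one-particle space is $\mathfrak h=\mathrm{LLL}\oplus\mathbb C|p\rangle$. We represent LLL states by entire functions with measure $e^{-|z|^2}d^2z/\pi$, so that $|m\rangle=z^m/\sqrt{m!}$. The constant $Z_n$ is the squared norm of $\prod_{i<j}(z_i-z_j)^2$ in this measure, and $Z_0=1$. Inner products are linear in the second argument.

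A symmetric polynomial annihilated by all $P_{ij}$ is divisible by $\prod_{i<j}(z_i-z_j)^2$. For $n$ bosons, there is therefore no zero mode with angular momentum $L<n(n-1)$, and $\psi_n$ is the only one with $L=n(n-1)$.

The flavors are $u_k(s)|k,\pm\rangle$, where $u_k$ is an oscillator eigenfunction. Their energies are

$$
e_{k,\pm}=k\pm\tfrac18f(k),\qquad f(k)=\sqrt{1+k^2/N^2}.
$$

The spinor $|k,\pm\rangle$ has Bloch vector $\pm(\cos\theta_k,0,\sin\theta_k)$, with $\theta_k=\arctan(k/N)$. We denote the $N$ flavors with $k<N/2$ by $\phi_1,\dots,\phi_N$. Their total energy is $E_0=\frac N2(\frac N2-1)$, and we write $K_g=H_g-E_0$.

The interaction is defined as a quadratic form, $V=B^\dagger B$, with $(B\Psi)_{ij}=P_{ij}\Psi|_{s_i=s_j}$. The map $B$ acts on the form domain $\mathcal Q$ of $H_0$, and $B^\dagger$ maps into its dual.

The inequality $|\psi(s)|^2\le\|\psi\|\|\psi'\|$ gives $\delta(s_i-s_j)\le\frac12(-\kappa\,\partial_{s_i}^2+\kappa^{-1})$ for every $\kappa>0$. Hence $V$ is infinitesimally form bounded, and $K_\zeta$ is a holomorphic family for complex couplings $\zeta$. Take $\kappa=N^{-1/2}$, and use $-\partial_s^2\le2\hat k+1$ and $h\ge\frac{15}{16}\hat k-\frac18$. This yields

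$$
V\le\sum_{i<j}\delta(s_i-s_j)\le\frac{\sqrt N}{4}\Big(2\sum_i\hat k_i+N+N^2\Big)\le\sqrt N\,\Lambda,\qquad\Lambda=H_0+N^2 .\tag{S1}
$$

**Flavors as particle labels.** For $\Phi\in\mathfrak h^{\otimes N}$, define

$$
J\Phi=\frac1{\sqrt{N!}}\sum_{\pi\in S_N}\operatorname{sgn}(\pi)\,\pi\big(\Phi\otimes\phi_1\otimes\dots\otimes\phi_N\big).
$$

This is an isometry onto the fermionic states in which each $\phi_a$ is occupied once. It satisfies $K_0J=0$ and $D_nJ=JD_n$. For symmetric $\Phi$ it gives $\Phi\otimes\Sigma_N$, up to a fixed phase. We identify $\Phi$ with $J\Phi$ from now on.

In $J^\dagger VJ$, orthogonality of the flavors leaves a direct and an exchange term for each pair. The in-plane exchange acts as the identity on the range of $P_{ab}$. We obtain Eq. (11), $J^\dagger VJ=W$, with

$$
U_{ab}=\int ds\,\big(|\phi_a|^2|\phi_b|^2-|\phi_a^\dagger\phi_b|^2\big)=\sin^2\frac{\vartheta_{ab}}2\int ds\,u_{k_a}^2u_{k_b}^2 .\tag{S2}
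$$

Here $\vartheta_{ab}$ is the angle between the two Bloch vectors.

To bound the last integral, expand $u_{k_a}\otimes u_{k_b}$ in center-of-mass and relative oscillator states. At fixed total excitation number, $\delta(s_1-s_2)$ is diagonal in this basis. Its value at relative quantum number $2j$ is

$$
\frac{u_{2j}(0)^2}{\sqrt2}=\frac1{\sqrt{2\pi}}\binom{2j}{j}4^{-j}\ge\frac1{2\sqrt{\pi N}}\qquad(2j<N).
$$

The even relative states form the exchange-symmetric part of $u_{k_a}\otimes u_{k_b}$, which has weight at least $1/2$. The integral is thus at least $1/(4\sqrt{\pi N})$.

For equal signs and $d=|k_a-k_b|\geq 1$, we have $4d/(5N)\le\vartheta_{ab}\le1/2$, so $\sin^2(\vartheta_{ab}/2)\ge d^2/(7N^2)$. For the $N^2/4$ pairs with opposite signs, $\sin^2(\vartheta_{ab}/2)\ge1/2$. Therefore

$$
\sum_{a<b}\frac1{\sin^2(\vartheta_{ab}/2)}\le7N^2\cdot\frac{\pi^2N}{6}+\frac{N^2}2\le12N^3 .
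$$

There are at least $N^2/4$ pairs in total, so the harmonic mean of the couplings obeys

$$
\bar U\ge U_*:=\frac1{350N^{3/2}} .\tag{S3}
$$

**Detuning of flavor-changing collisions.** Let $a\ne b$ be two of the occupied flavors. Let $c,d$ be arbitrary flavors with $\{c,d\}\ne\{a,b\}$. We claim that

$$
|e_c+e_d-e_a-e_b|\ge\Delta:=\frac1{24N^2}.\tag{S4}
$$

Put $r=k_c+k_d-k_a-k_b$. If $r\ne0$, the bound $f(k)\le1+k/N$ shows that the difference is at least $|r|-\frac18(6+|r|/2)\ge3/16$.

If $r=0$, all four mode numbers lie in $[0,N]$. On this interval, $1\le f\le\sqrt2$ and $f''\ge1/(3N^2)$, and $f'(0)=0$. There are three cases.

1. The two pairs contain different numbers of plus signs. The signed sums of $f$ then differ by at least $3-\sqrt2>1$.
2. All four signs agree. The two pairs of mode numbers are distinct and have equal sums. By convexity, their sums of $f$ differ by at least $1/(3N^2)$.
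3. Each pair contains both signs, say plus for $a$ and $c$. The difference is $[f(k_c)-f(k_a)]+[f(k_b)-f(k_d)]$, with $k_c-k_a=k_b-k_d\ne0$. Both brackets have the same sign, and each has modulus at least $f(1)-f(0)\ge1/(6N^2)$.

Multiplying by $1/8$ proves Eq. (S4).

Let $R$ equal $K_0^{-1}$ on the spectral subspace $|K_0|\ge\Delta$, and zero elsewhere. Then

$$
|R|\le\Big(1+\frac{E_0+N^2}{\Delta}\Big)\Lambda^{-1}\le31N^4\Lambda^{-1},\qquad R^2\le|R|/\Delta .
$$

Together with Eq. (S1), this gives

$$
\|BRB^\dagger\|\le M,\qquad\|RB^\dagger\|^2\le M/\Delta,\qquad M=31N^{9/2}.\tag{S5}
$$

**Rabi frequencies.** On symmetric in-plane states we use bosonic operators $a_m$ and $a_p$, so that $D_n=\Omega(a_{2n}^\dagger a_p+a_p^\dagger a_{2n})$. The state $\psi_n$ has degree $2(n-1)$ in each variable. The coefficient of $z_{n+1}^{2n}$ in the $(n+1)$-particle Laughlin polynomial is the $n$-particle Laughlin polynomial. Hence

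$$
a_{2n}\psi_n=0,\qquad a_{2n}\psi_{n+1}=\sqrt{q_n}\,\psi_n,\tag{S6}
$$

with $q_n$ as in Eq. (6). Since $\|a_{2n}^\dagger\psi_n\|=1$, we have $q_n\le1$. Expansion in monomials gives $Z_1=1$, $Z_2=8$ and $Z_3=1584$, and thus the values quoted in the main text.

We now prove the lower bound in Eq. (6) for $n\ge1$. Put $\ell=n+1$, and let $\mathbb E$ denote expectation in the distribution $|\psi_\ell|^2$. Define $Q(z)=\prod_{i\le n}(z-z_i)^2$, with one-particle norm $\|Q\|$. Integrating out $z_\ell$ and using Jensen's inequality gives

$$
Z_n/Z_\ell=\mathbb E\,\|Q\|^{-2}\ge\exp\big(-\mathbb E\ln\|Q\|^2\big).
$$

The conditional density of $z_\ell$ is $|Q(z)|^2e^{-|z|^2}/(\pi\|Q\|^2)$. Its relative entropy with respect to $e^{-|z|^2/\ell}/(\pi\ell)$ is nonnegative. The angular momentum $\ell(\ell-1)$ fixes $\mathbb E|z_\ell|^2=\ell$. Consequently,

$$
\mathbb E\ln\|Q\|^2\le\mathbb E\ln|Q(z_\ell)|^2-\ell+\ln\ell+1 .
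$$

Let $\mathcal V=\prod_{i<j\le\ell}(z_i-z_j)$. By symmetry, $\mathbb E\ln|Q(z_\ell)|^2=(4/\ell)\,\mathbb E\ln|\mathcal V|^2$. Hadamard's inequality for the matrix with entries $z_i^j/\sqrt{2^jj!}$, $0\le j<\ell$, gives

$$
|\mathcal V|^2\le e^{\sum_i|z_i|^2/2}\prod_{j<\ell}2^jj! .
$$

For the factorials we have

$$
\sum_{j<\ell}\ln j!=\frac{\ell(\ell-1)}2\ln\ell+\ell\ln\frac{\ell!}{\ell^\ell}-\ell\sum_{i=1}^\ell\frac i\ell\ln\frac i\ell\le\frac{\ell^2}2\ln\ell-\frac34\ell^2+\ell .
$$

Here we used $\ell!\le e\,\ell^{\ell+1/2}e^{-\ell}$. We also used that the trapezoid rule underestimates $\int_0^1(-t\ln t)\,dt=1/4$, because the integrand is concave. Combining these estimates gives

$$
\mathbb E\ln\|Q\|^2\le2n\ln2+(2\ell+1)\ln\ell-2\ell+5 .
$$

Finally, $(2n)!\ge\sqrt{4\pi n}\,(2n/e)^{2n}$ yields

$$
q_n\ge\sqrt{4\pi n}\,(n/\ell)^{2n}\,\ell^{-2}e^{-3}\ge\sqrt{2\pi}\,e^{-5}\,\ell^{-3/2}\ge\frac1{60\,\ell^{3/2}} .
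$$

All pulses therefore have $q_n\ge q_*:=1/(60N^{3/2})$.

**Response averaged over the interaction strength.** Let $\chi\in\mathfrak h^{\otimes N}$ be symmetric, with a definite number of tweezer atoms and a definite angular momentum. Suppose it is orthogonal to the zero modes of $H_B=\sum_{a<b}P_{ab}$. Denote the average over $g\in[g_-,g_+]$ by an overline. We prove that, for $0<\mu\le\Delta$,

$$
\overline{\mu\,\|(K_g-i\mu)^{-1}\chi\|^2}\le A\|\chi\|^2,\qquad A=\frac{15\,(1+g_+M)^2}{\gamma\,U_*\,(g_+-g_-)} .\tag{S7}
$$

We first solve $Wy=\chi$. The in-plane sector containing $\chi$ is finite dimensional, and $W$ and $H_B$ have the same kernel. Both $y=W^{-1}\chi$ and $y_0=H_B^{-1}\chi$ therefore exist, with the inverses taken on the complement of that kernel.

The vector $y_0$ is symmetric. Hence $\|P_{ab}y_0\|$ is the same for all pairs, and Eq. (8) gives $\langle y_0,H_By_0\rangle\le\|\chi\|^2/\gamma$. By the Cauchy–Schwarz inequality,

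$$
\langle y,Wy\rangle=\sum_{a<b}\langle P_{ab}y,P_{ab}y_0\rangle\le\langle y,Wy\rangle^{1/2}\Big(\sum_{a<b}\frac{\|P_{ab}y_0\|^2}{U_{ab}}\Big)^{1/2}.
$$

The last sum equals $\langle y_0,H_By_0\rangle/\bar U$. Since $\langle y,Wy\rangle=\|By\|^2$, this proves Eq. (12) and

$$
\|By\|^2\le\frac{\|\chi\|^2}{\gamma U_*}.\tag{S8}
$$

Next we include the flavor-changing collisions. The component of $Vy$ in the range of $J$ is $Wy=\chi$. Every other component differs by a single collision, so by Eq. (S4) it lies in the subspace $|K_0|\ge\Delta$. With $w=-RVy\in\mathcal Q$, we have the exact identities

$$
\chi=Vy+K_0w,\qquad\langle w,\chi\rangle=0 .\tag{S9}
$$

Equation (S5) gives $\|Bw\|\le M\|By\|$ and $\|w\|\le\sqrt{M/\Delta}\,\|By\|$.

For $\operatorname{Im}\zeta\le0$, the imaginary part of $K_\zeta-i\mu$ is at most $-\mu$. Its inverse therefore exists and has norm at most $1/\mu$. Define

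$$
\xi=(K_\zeta-i\mu)^{-1}\chi,\qquad F(\zeta)=\operatorname{Im}\langle\chi,\xi\rangle=|\operatorname{Im}\zeta|\,\|B\xi\|^2+\mu\|\xi\|^2 .\tag{S10}
$$

The function $F$ is nonnegative, bounded and harmonic in the lower half-plane, and continuous up to the real axis. On the real axis it is the quantity averaged in Eq. (S7).

Choose $\beta=(g_+-g_-)/2$ and $\zeta=(g_++g_-)/2-i\beta$, so that $|\zeta|\le g_+$. The Poisson kernel at this point is at least $1/(2\pi\beta)$ throughout the window. The Poisson formula then gives

$$
\overline{F(g)}\le\pi F(\zeta).\tag{S11}
$$

To estimate $F(\zeta)$, pair the equation $(K_\zeta-i\mu)\xi=\chi$ with $w$ and use Eq. (S9). This yields

$$
\langle\chi,\xi\rangle=\langle By,B\xi\rangle-\zeta\langle Bw,B\xi\rangle+i\mu\langle w,\xi\rangle .
$$

By Eq. (S10), $\|B\xi\|^2\le F(\zeta)/\beta$ and $\|\xi\|^2\le F(\zeta)/\mu$. Since $F(\zeta)\le|\langle\chi,\xi\rangle|$, we find

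$$
\sqrt{F(\zeta)}\le\|By\|\left(\frac{1+g_+M}{\sqrt\beta}+\sqrt{\frac{\mu M}\Delta}\right)\le\frac32\,\frac{1+g_+M}{\sqrt\beta}\,\|By\| .
$$

The last step uses $\mu\le\Delta$ and $1+g_+M\ge2\sqrt{\beta M}$. Equations (S8) and (S11), with $9\pi/2<15$, now give Eq. (S7).

**Error of the pulse sequence.** Let $\Phi_n$ be the normalized symmetric in-plane state with $n$ atoms in $\psi_n$ and $N-n$ atoms in $|p\rangle$. Then $J\Phi_0$ is the initial state and $J\Phi_N=\Psi_N$. Every $P_{ij}$ annihilates these states, so $K_g\Phi_n=0$ for all $g$.

Put $\Omega_n=\Omega\sqrt{N-n}$ and $\lambda=\Omega_n\sqrt{q_n}$. Equation (S6) gives

$$
D_n\Phi_n=\lambda\Phi_{n+1}+\Omega_n\chi_0,\qquad D_n\Phi_{n+1}=\lambda\Phi_n+\Omega_n\chi_1 .
$$

The tweezer part of $\chi_0$ is $a_{2n}^\dagger\psi_n-\sqrt{q_n}\,\psi_{n+1}$. It has $n+1$ atoms and $L=n(n+1)$, and is orthogonal to the only zero mode of that sector. Its squared norm is $1-q_n\le1$.

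The tweezer part of $\chi_1$ is $\sqrt{(N-n-1)/(N-n)}\;a_{2n}^\dagger\psi_{n+1}$. It has $n+2$ atoms and $L=(n+2)(n+1)-2$, a sector with no zero modes. Its squared norm is at most $1+q_n\le2$. Equation (S7) thus applies to both vectors.

The ideal trajectory is $\cos(\lambda t)\Phi_n-i\sin(\lambda t)\Phi_{n+1}$. With $G=K_g+D_n$, Duhamel's formula gives the error of pulse $n$ as

$$
\epsilon_n:=\big\|e^{-iGt_n}\Phi_n+i\Phi_{n+1}\big\|=\Omega_n\Big\|\int_0^{t_n}e^{iGt}\big[\cos(\lambda t)\chi_0-i\sin(\lambda t)\chi_1\big]dt\Big\| .
$$

Set $\mu=N\Omega$, so that $\|D_n\|\le\mu$ and $\Omega_n\le\mu$. Define $\xi_j=(K_g-i\mu)^{-1}\chi_j$, and write

$$
\chi_j=G\xi_j-(D_n+i\mu)\xi_j .
$$

On $[0,t_n]$, both trigonometric factors vary monotonically between $0$ and $1$, and both have integral $1/\lambda$. After an integration by parts, the term $G\xi_j$ contributes at most $2\|\xi_j\|$ to the integral. The other term contributes at most $2\mu\|\xi_j\|/\lambda$. Hence

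$$
\epsilon_n\le\frac{4\mu}{\sqrt{q_n}}\big(\|\xi_0\|+\|\xi_1\|\big).\tag{S12}
$$

For $\mu\le\Delta$, Eq. (S7) and Minkowski's inequality give

$$
\Big(\overline{\epsilon_n^2}\Big)^{1/2}\le4(1+\sqrt2)\sqrt{\mu A/q_n}\le10\sqrt{\mu A/q_*} .
$$

By unitarity, the final state lies within distance $\sum_n\epsilon_n$ of $(-i)^N\Psi_N$. The infidelity is at most the square of this distance, so its average is at most $100N^2\mu A/q_*$. We choose

$$
\mu=N\Omega=\frac{\varepsilon\,q_*}{100N^2A}.
$$

This satisfies $\mu\le\Delta$, because $A\ge M\ge1/\Delta$, and it proves Eq. (9). The total duration is

$$
T=\sum_{n=0}^{N-1}t_n\le\frac{\pi\sqrt N}{\Omega\sqrt{q_*}}=\frac{100\pi N^{7/2}A}{\varepsilon\,q_*^{3/2}} .
$$

Inserting $q_*$, $U_*$ and $A$ gives Eq. (10). This completes the proof of the theorem.

For the statement at an individual coupling, let $\Pi_g$ project onto $\ker K_g$. Then $F(g)\ge\|\Pi_g\chi_j\|^2/\mu$. Letting $\mu\to0$ in Eq. (S7) shows that $\Pi_g\chi_j=0$ for almost every $g>0$. The operator $K_g$ conserves the number of tweezer atoms and $L$, and has discrete spectrum in each such sector. For these $g$, the norms $\|\xi_j\|$ therefore stay bounded as $\mu\to0$. Equation (S12) gives $\epsilon_n=O(\mu)=O(1/T)$, and thus an infidelity $O(T^{-2})$.

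**Collisions in the storage trap.** Add to $H_g$ a term $V'=\sum_{i<j}C_{ij}\,\delta(s_i-s_j)$. Here $C_{ij}$ is a Hermitian, exchange-symmetric operator on the in-plane states of a pair, with $\|C_{ij}\|\le\eta\le1/(4\sqrt N)$. Assume that the total interaction remains repulsive, $gV+V'\ge0$. Let $\Psi(t)$ and $\Psi'(t)$ be the evolutions without and with $V'$.

Initially $\langle V\rangle=0$, and Eq. (S1) gives $\langle V'\rangle\le5N^2/16$. Each pulse changes the mean undriven energy by at most $2\mu$, and $2N\mu\le1$. Both evolutions thus obey $\langle\Lambda\rangle\le2N^2$ at all times. Equation (S1) and the Cauchy–Schwarz inequality give

$$
\frac{d}{dt}\|\Psi-\Psi'\|^2\le2|\langle\Psi',V'\Psi\rangle|\le4\eta N^{5/2}.
$$

The two final states differ in squared norm by at most $4\eta N^{5/2}T$. It is therefore enough to suppress storage collisions by a factor polynomial in $N$ and $1/\varepsilon$.
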